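# Combs and tree automata for time granularity

Claude

*Autonomous unpublished manuscript*

## Abstract

Downward and upward unbounded layered structures model time at infinitely many granularities. Franceschet and Montanari showed that, over both classes, the temporalized logic $\mathrm{EQLTL}(\mathrm{EQCTL}^*_k)$ is as expressive as monadic second-order logic and is elementarily decidable.

We give a short proof of this theorem, whose only imported result is Rabin's theorem with its standard elementary bounds. First, we draw a layered structure as one ordinary tree, a comb, and cut the run of a tree automaton along the spine. The pieces yield the required temporal formula. Then, we decide satisfiability over upward structures by looking for a cycle in a finite graph. As a by-product, the upper bound for the emptiness of finite tree sequence automata over these structures drops from 2EXPTIME to PSPACE.

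## 1 Introduction

Section 1.1 recalls the structures and the result we are concerned with. Section 1.2 explains how our proof differs from the original one, and Section 1.3 identifies the earlier ideas it uses.

### 1.1 Layered structures and their logics

Fix $k\ge 2$. In a layered structure, a time point of one layer is refined into $k$ points of the next finer layer. A *downward unbounded layered structure* (DULS) has a coarsest layer and no finest one. An *upward unbounded layered structure* (UULS) has a finest layer and no coarsest one. The monadic second-order (MSO) theories of both classes are decidable, though not in elementary time (Montanari et al. 1999).

Franceschet and Montanari (2004) view both kinds of structure as infinite sequences of trees. They describe such sequences by *temporalization* (Finger and Gabbay 1992): a linear time formula speaks about the sequence, and its atoms are branching time formulas that speak about single trees. Their main result (Theorems 3.4, 3.5, 3.7 and 3.10 of the arXiv version) is the following.

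**Main Theorem.** *Over DULSs, and also over UULSs:*

1. *MSO, $\mathrm{QLTL}(\mathrm{QCTL}^*_k)$ and $\mathrm{EQLTL}(\mathrm{EQCTL}^*_k)$ are effectively equivalent in expressive power;*
2. *satisfiability of $\mathrm{EQLTL}(\mathrm{EQCTL}^*_k)$ is decidable in elementary time.*

### 1.2 Our contributions

The original proof develops a theory of temporalized automata, with two partition lemmas and three transfer theorems. It relates these automata to MSO by one induction for each class of structures. It also imports the equivalences between quantified temporal logics and automata on infinite words, infinite trees and finite trees. For UULSs, decidability then goes through a periodic path problem, which is treated by classifying paths and covering $\mathbb N$ with arithmetic progressions.

Our proof needs none of this. A single cycle of translations,

$$\text{temporal formula}\ \longrightarrow\ \text{MSO sentence}\ \longrightarrow\ \text{tree automaton}\ \longrightarrow\ \text{temporal formula},$$

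gives part 1 for both classes at once. On $\mathrm{EQLTL}(\mathrm{EQCTL}^*_k)$, the first arrow produces sentences of bounded depth, so the second arrow has elementary cost. Part 2 thus reduces to an emptiness test. For UULSs the test must take the heights of the trees into account, and it does so by carrying one set of states along the sequence.

We rely on Rabin's theorem, as the original proof does. Something of this strength is unavoidable, since the Main Theorem implies that the MSO theory of the infinite $k$-ary tree is decidable.

### 1.3 Related work

**Layered structures as trees.** The view of DULSs and UULSs as tree sequences is due to Franceschet and Montanari. The closest later work we know is that of Montanari and Puppis (2004); see also Puppis (2010). They code a layered structure in a coloured tree and summarize parts of that tree by their effect on an automaton, in the tradition of Elgot and Rabin (1966). Their subject is the decidability of monadic theories, rather than temporal counterparts of them.

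**Quantified temporal logics.** Describing runs by quantified letters goes back, for branching time, to Emerson and Sistla (1984). Laroussinie and Markey (2014) relate quantified $\mathrm{CTL}^*$ to MSO and classify its complexity by the nesting of quantifiers. Our first arrow is the standard translation (cf. Hafer and Thomas 1987), combined with the naming of subformulas (Tseitin 1968). Cutting a run is an automata-theoretic form of the composition method (Shelah 1975).

**Balanced trees.** Computing sets of states level by level is a familiar device for automata on balanced trees, such as systolic automata (Culik et al. 1984; Monti and Peron 2000).

These tools are classical, and our contribution is the proof assembled from them. Section 2 gives the three translations, and Section 3 derives the Main Theorem. Section 4 recovers the results on temporalized automata for time granularity.

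## 2 Temporalized logics and automata over combs

Let $D=\{0,\dots,k-1,s\}$, and let $\mathcal P$ be a finite set of letters. A *tree* is a nonempty prefix-closed set $T\subseteq D^*$ with a labeling $\lambda:T\to2^{\mathcal P}$. We write $\preceq$ for the prefix order and identify a path with its set of nodes.

**Definition 2.1 (Combs).** A *comb* is a tree with domain $\{s^hu: h\ge0,\ u\in T_h\}$, where each $T_h\subseteq\{0,\dots,k-1\}^*$ is nonempty and prefix-closed. Its *spine* is the path $s^*$. Its *$h$-th tooth* $t_h$ is the labeled tree formed by the nodes $s^hu$ with $u\in T_h$.

A comb is therefore the same thing as an infinite sequence $t_0t_1\cdots$ of trees.

MSO over trees has the atoms $x=y$, $y=xd$ (for $d\in D$), $x\preceq y$, $x\in X$ and $x\in P$. Atoms have *depth* $0$. Each of the following adds one to the maximal depth of its arguments: a negation, a conjunction or disjunction of any number of formulas, and a block of existential quantifiers. The symbols $\forall,\to,\leftrightarrow$ are abbreviations.

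**Definition 2.2 (Temporal formulas).** Temporal formulas are built from letters by Boolean connectives and by $\mathbf X_d$ (for $d\in D$), $\mathbf U$, $\mathbf E$ and $\exists R$. They are evaluated at a node $x$ of a path $\pi$ in a comb. A letter holds if it belongs to $\lambda(x)$, and:

- $\mathbf X_d\theta$ holds if $xd\in\pi$ and $\theta$ holds at $(\pi,xd)$;
- $\theta\,\mathbf U\,\eta$ holds if $\eta$ holds at $(\pi,y)$ for some $y\in\pi$ with $x\preceq y$, and $\theta$ holds at $(\pi,z)$ whenever $x\preceq z\prec y$;
- $\mathbf E\theta$ holds if $\theta$ holds at $(\pi',x)$ for some maximal path $\pi'$ from $x$ within the tooth of $x$;
- $\exists R\,\theta$ holds if $\theta$ holds after some change of the set of nodes labeled $R$.

A comb satisfies a formula if the formula holds at the root of the spine, with $\pi=s^*$. The operators $\mathbf F,\mathbf G,\mathbf A$ are the usual abbreviations, and $\mathbf X\theta$ stands for $\bigvee_{i<k}\mathbf X_i\theta$.

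The logics of the Main Theorem are fragments of this language.

- PLTL uses letters, Boolean connectives, $\mathbf X_s$ and $\mathbf U$.
- $\mathrm{CTL}^*_k$ uses letters, Boolean connectives, $\mathbf E$, $\mathbf U$ and $\mathbf X_0,\dots,\mathbf X_{k-1}$, with every $\mathbf U$ and $\mathbf X_i$ in the scope of an $\mathbf E$.
- QLTL and $\mathrm{QCTL}^*_k$ add propositional quantifiers. EQLTL and $\mathrm{EQCTL}^*_k$ add only a prefix of existential ones.
- $\mathbf T_1(\mathbf T_2)$ consists of the $\mathbf T_1$-formulas with $\mathbf T_2$-formulas as atoms. These atoms may occur under negations.

An inner formula evaluated at $s^h$ sees only $t_h$, as temporalization requires. One may prefer to let outer quantifiers range only over subsets of the spine, and our proofs cover this reading too. The restriction is expressed by the guard $\mathbf G\neg\mathbf{EXF}R$, and the formula of Lemma 2.7 reads its outer quantified letters only on the spine.

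**Lemma 2.3 (From temporal formulas to MSO).** *Every temporal formula can be effectively translated into an MSO sentence that is equivalent over combs. For $\mathrm{EQLTL}(\mathrm{EQCTL}^*_k)$, this can be done in elementary time, with a bound on the depth that is independent of the formula.*

*Proof.* Let $\mathrm{Path}(\Pi,x)$ be a fixed MSO formula saying that $\Pi$ is a maximal path from $x$ within the tooth of $x$. Transcribe Definition 2.2, leaving Boolean connectives unchanged and treating quantified letters as set variables:

$$\begin{aligned}
P^*(\Pi,x)&= x\in P,\\
(\mathbf X_d\theta)^*(\Pi,x)&=\exists y\,\big(y=xd\wedge y\in\Pi\wedge\theta^*(\Pi,y)\big),\\
(\theta\,\mathbf U\,\eta)^*(\Pi,x)&=\exists y\,\big(y\in\Pi\wedge x\preceq y\wedge\eta^*(\Pi,y)\wedge\forall z\,(x\preceq z\prec y\to\theta^*(\Pi,z))\big),\\
(\mathbf E\theta)^*(\Pi,x)&=\exists\Pi'\,\big(\mathrm{Path}(\Pi',x)\wedge\theta^*(\Pi',x)\big),\\
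(\exists R\,\theta)^*(\Pi,x)&=\exists R\;\theta^*(\Pi,x).
\end{aligned}$$

The spine and the root are defined by fixed formulas, so the first claim follows. To bound the depth, we name subformulas.

Call $\theta$ *linear* if it contains neither $\mathbf E$ nor $\exists$. For such a $\theta$, take a set variable $Y_\eta$ for each subformula $\eta$. Let $\eta^\circ$ be the clause for $\eta^*$ with each recursive call $\zeta^*(\Pi,z)$ replaced by $z\in Y_\zeta$. Then $\theta^*(\Pi,x)$ is equivalent to

$$\exists (Y_\eta)_\eta\,\Big(x\in Y_\theta\wedge\bigwedge_\eta\forall y\,\big(y\in Y_\eta\leftrightarrow\eta^\circ(\Pi,y)\big)\Big).\tag{1}$$

Indeed, by induction on $\eta$, the equivalences force $Y_\eta$ to be the set defined by $\eta^*$. Formula (1) has bounded depth.

Now let $\beta$ be a $\mathrm{CTL}^*_k$-formula. The truth of a subformula $\mathbf E\theta$ depends only on the node, so we can name it by a new letter $Y_{\mathbf E\theta}$. Replacing outermost $\mathbf E$-subformulas by their names turns $\beta$ and each such $\theta$ into linear formulas $\beta'$ and $\theta'$. By the same induction, $\beta^*$ is equivalent to

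$$\exists(Y_{\mathbf E\theta})_{\mathbf E\theta}\,\Big((\beta')^*\wedge\bigwedge_{\mathbf E\theta}\forall y\,\big(y\in Y_{\mathbf E\theta}\leftrightarrow\exists\Pi'(\mathrm{Path}(\Pi',y)\wedge(\theta')^*(\Pi',y))\big)\Big).$$

This has bounded depth once $(\beta')^*$ and the $(\theta')^*$ are written in the form (1). An existential prefix adds one to the depth, which settles $\mathrm{EQCTL}^*_k$.

Finally, a formula of $\mathrm{EQLTL}(\mathrm{EQCTL}^*_k)$ is an existential prefix followed by a linear formula with $\mathrm{EQCTL}^*_k$ atoms. Substitute the translations of these atoms into (1) and add the prefix. The depth remains bounded, and all these formulas can be written down in elementary time. ∎

**Definition 2.4 (Automata).** An *automaton* $A=(Q,q_{\rm in},\Delta,\Omega)$ has a finite set of states $Q$, an initial state $q_{\rm in}$, transitions $\Delta\subseteq Q\times2^{\mathcal P}\times(Q\cup\{\bot\})^{k+1}$, and a set $\Omega$ of pairs of subsets of $Q$. A *run* on a tree $(T,\lambda)$ is a map $\rho:T\to Q$ such that

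$$\big(\rho(x),\lambda(x),\rho(x0),\dots,\rho(x(k-1)),\rho(xs)\big)\in\Delta\qquad\text{for all }x\in T,$$

where $\rho(y)=\bot$ for $y\notin T$. An infinite sequence of states *satisfies* $\Omega$ if, for some $(L,H)\in\Omega$, it visits $L$ finitely often and $H$ infinitely often. The tree is *accepted* if some run has $q_{\rm in}$ at the root and satisfies $\Omega$ on every infinite path.

Automata in which $\bot$ does not occur are the usual Rabin automata on the full tree $D^*$. The following is the result we import.

**Theorem 2.5 (Rabin 1969; for the bounds, Muller and Schupp 1995, Emerson and Jutla 1999).** *Rabin automata on the full tree are closed under finite unions, complementation, and the projection that erases a set of letters. Their emptiness problem is decidable. Each of these four tasks takes time elementary in the total size of its input.*

**Lemma 2.6 (From MSO to automata).** *Every MSO sentence can be effectively translated into an automaton accepting exactly the trees that satisfy it. On sentences of any fixed depth, the translation takes elementary time. Emptiness of automata is decidable in elementary time.*

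*Proof.* Mark the nodes of a tree with a new letter, and pad it to the full tree with nodes labeled $\emptyset$. Relativize the quantifiers of the sentence to the new letter, which increases the depth by at most a constant factor.

Apply the usual induction on formulas, coding individual variables as singletons (Thomas 1997). Each level of depth costs a constant number of rounds of the operations in Theorem 2.5, with conjunctions handled by De Morgan's law. A fixed depth therefore gives elementary time.

To remove the padding, use emptiness tests to find the states from which the full tree labeled $\emptyset$ is accepted. Keep the transitions that read the new letter, erase that letter, and allow any of these states to be replaced by $\bot$ in a child position.

For the last claim, turn $\bot$ into an ordinary state with the single transition $(\bot,\emptyset,\bot,\dots,\bot)$, and add the pair $(\emptyset,\{\bot\})$. This preserves emptiness and nonemptiness, and Theorem 2.5 applies. ∎

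We now cut runs along the spine. Say that a tooth *leads from $q$ to $q'$* if its nodes can be assigned states so that:

- its root has state $q$;
- every node obeys $\Delta$, the $s$-child of the root being deemed to have state $q'$;
- every infinite path in the tooth satisfies $\Omega$.

An infinite path from the root of a comb either is the spine or eventually stays in one tooth. Moreover, $\Omega$ ignores finite prefixes. Restricting a run to the teeth, and conversely gluing assignments together, gives:

> **(Cut)** $A$ accepts the comb $t_0t_1\cdots$ if and only if there is a sequence of states $q_{\rm in}=q_0,q_1,\dots$ satisfying $\Omega$ such that $t_h$ leads from $q_h$ to $q_{h+1}$ for every $h$.

This is already a linear time statement whose atoms concern single teeth. It remains to write it down.

**Lemma 2.7 (From automata to temporal formulas).** *For every automaton $A$, one can compute an $\mathrm{EQLTL}(\mathrm{EQCTL}^*_k)$-formula that holds in exactly the combs accepted by $A$.*

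*Proof.* Take new letters $R_q$ and $Z_q$ for $q\in Q$. Put $[q]_R=R_q\wedge\bigwedge_{p\ne q}\neg R_p$ and

$$\mathrm{Acc}_R=\bigvee_{(L,H)\in\Omega}\Big(\mathbf{FG}\bigwedge_{q\in L}\neg[q]_R\ \wedge\ \mathbf{GF}\bigvee_{q\in H}[q]_R\Big).$$

Define $[q]_Z$ and $\mathrm{Acc}_Z$ in the same way. Let $\chi_a$ be the conjunction of literals over $\mathcal P$ that describes the label $a$. Put $c_i(p)=\mathbf{EX}_i[p]_R$ for $p\in Q$, and $c_i(\bot)=\neg\mathbf{EX}_i\mathrm{true}$. For $r\in Q\cup\{\bot\}$, the formula

$$\mathrm{step}_r=\bigvee_{(p,a,p_0,\dots,p_{k-1},r)\in\Delta}\Big([p]_R\wedge\chi_a\wedge\bigwedge_{i<k}c_i(p_i)\Big)$$

says that the current node obeys a transition with last component $r$. Hence the $\mathrm{EQCTL}^*_k$-formula

$$\alpha_{q,q'}=\exists(R_p)_{p\in Q}\,\Big([q]_R\wedge\mathrm{step}_{q'}\wedge\neg\mathbf{EXF}\neg\mathrm{step}_\bot\wedge\mathbf A(\mathbf{GX}\,\mathrm{true}\to\mathrm{Acc}_R)\Big)$$

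holds at the root of a tooth exactly when the tooth leads from $q$ to $q'$. Here $\mathbf{GX}\,\mathrm{true}$ selects the infinite paths. By (Cut), the required formula is

$$\exists(Z_q)_{q\in Q}\,\Big([q_{\rm in}]_Z\wedge\mathrm{Acc}_Z\wedge\mathbf G\bigvee_{q,q'\in Q}\big([q]_Z\wedge\mathbf X_s[q']_Z\wedge\alpha_{q,q'}\big)\Big).\qquad∎$$

## 3 Combs for time granularity

A layered structure has points $a_b$ for $a,b\ge0$, where $b$ is the layer, and each point is labeled by a subset of $\mathcal P$. Its MSO language has projections $\downarrow_0,\dots,\downarrow_{k-1}$ and an order $<$.

- In a DULS, $\downarrow_i(a_b)=(ka+i)_{b+1}$. The order lists the trees rooted at $0_0,1_0,\dots$ one after another, each in preorder.
- In a UULS, $\downarrow_i(a_{b+1})=(ka+i)_b$, and projections are undefined on layer $0$. The order is the inorder.

The associated tree sequences are the following combs.

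- A DULS is the comb with $T_h=\{0,\dots,k-1\}^*$, where $s^h$ is the point $h_0$.
- A UULS is the comb with $T_h=\{u:|u|\le h,\ u\text{ does not begin with }0\}$, where $s^h$ is the point $0_h$.

In both cases, a comb node $xi$ with $i<k$ is the point $\downarrow_i(x)$. Thus a UULS becomes a comb simply by reversing the edges of its leftmost path. If the children of its spine nodes are numbered $0,\dots,k-2$ instead, only the indices in Lemmas 3.1 and 3.4 change.

**Lemma 3.1 (Change of signature).** *Over each of the two classes, the layered relations and the comb relations are MSO-definable from each other.*

*Proof.* In the comb, $\downarrow_i(x)=xi$. The only exception is that in a UULS, $\downarrow_0(xs)=x$ for $x$ on the spine. The descendant relation of the layered structure is the transitive closure of the projections, so it is definable. Two points are ordered by their positions relative to their lowest common ancestor. In a DULS, points of different trees are ordered as their roots are on the spine. Hence $<$ is definable.

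Conversely, the spine of a DULS is the set of points without a parent, and $xs$ is the $<$-next such point. The spine of a UULS is the largest set $X$ with $X\subseteq\downarrow_0(X)$, and $xs$ is the parent of $x$. The remaining edges are the projections, apart from $\downarrow_0$ on the spine of a UULS. The order $\preceq$ is the reflexive and transitive closure of the edges. ∎

The argument applies equally to the variant signatures of Franceschet and Montanari, which replace $<$ by the descendant order and, for DULSs, the order on roots.

**Theorem 3.2 (Expressiveness).** *Over DULSs and over UULSs, MSO, $\mathrm{QLTL}(\mathrm{QCTL}^*_k)$ and $\mathrm{EQLTL}(\mathrm{EQCTL}^*_k)$ are effectively equivalent.*

*Proof.* By Lemma 3.1, we may use the comb signature. The third logic is a fragment of the second. Lemma 2.3 translates the second into MSO, and Lemmas 2.6 and 2.7 translate MSO into the third. ∎

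### 3.1 Downward unbounded layered structures

**Theorem 3.3 (Complexity over DULSs).** *Satisfiability of $\mathrm{EQLTL}(\mathrm{EQCTL}^*_k)$ over DULSs is elementary.*

*Proof.* One fixed MSO sentence defines the DULSs among all trees. It says that every node has the children $0,\dots,k-1$, and that a node has an $s$-child exactly when it belongs to $s^*$. Conjoin this sentence with the one given by Lemma 2.3. By Lemma 2.6, we can build the corresponding automaton and test it for emptiness in elementary time. ∎

### 3.2 Upward unbounded layered structures

Here the $h$-th tooth must have height $h$. We do not need to know the number $h$ itself, but only which states are available at that height.

**Lemma 3.4 (Emptiness over UULSs).** *Whether an automaton accepts some UULS is decidable in polynomial space.*

*Proof.* For $S\subseteq Q\cup\{\bot\}$, let

$$f(S)=\{q:(q,a,p_0,\dots,p_{k-1},\bot)\in\Delta\text{ for some }a\text{ and some }p_0,\dots,p_{k-1}\in S\}.$$

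Put $S_0=\{\bot\}$ and $S_{h+1}=f(S_h)$. The subtrees below a node can be labeled independently. By induction, therefore, $S_{h+1}$ is the set of root states of runs on labeled complete $k$-ary trees of height $h$.

The $h$-th tooth of a UULS is a root with complete trees of height $h-1$ in directions $1,\dots,k-1$, or a bare root if $h=0$. It has no infinite paths. So some labeling of it leads from $q$ to $q'$ if and only if the following holds for $S=S_h$:

$$(q,a,\bot,p_1,\dots,p_{k-1},q')\in\Delta\quad\text{for some }a\text{ and some }p_1,\dots,p_{k-1}\in S.\tag{2}$$

Consider the finite graph on the pairs $(q,S)$ that has an edge $(q,S)\to(q',f(S))$ whenever (2) holds. On every path from $(q_{\rm in},S_0)$, the second component after $h$ steps is $S_h$. The teeth can be labeled independently. Hence, by (Cut), the automaton accepts some UULS if and only if there is an infinite path from $(q_{\rm in},S_0)$ whose first components satisfy $\Omega$.

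Such a path exists exactly when, for some $(L,H)\in\Omega$, there is a reachable cycle whose first components avoid $L$ and meet $H$. Vertices have polynomial size and edges can be checked in polynomial time. We can thus guess the path to the cycle, and the cycle itself, one vertex at a time. Nondeterministic polynomial space equals PSPACE. ∎

**Theorem 3.5 (Complexity over UULSs).** *Satisfiability of $\mathrm{EQLTL}(\mathrm{EQCTL}^*_k)$ over UULSs is elementary.*

*Proof.* Lemmas 2.3 and 2.6 give an equivalent automaton in elementary time. Apply Lemma 3.4 to it. ∎

Theorems 3.2, 3.3 and 3.5 together are the Main Theorem.

## 4 Temporalized automata revisited

The automata-theoretic results behind the original proof now follow as consequences. A *tree sequence automaton* is a Büchi automaton whose transitions $(q,B,q')$ carry tree automata $B$. Such a transition can read any tooth accepted by $B$. The automata $B$ are Rabin automata for DULSs and finite tree automata for UULSs. We present them as in Definition 2.4, with $\bot$ in every $s$-component.

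**Corollary 4.1 (Tree sequence automata).** *Over DULSs and over UULSs, tree sequence automata are as expressive as MSO. Their emptiness problem over UULSs is in PSPACE.*

*Proof.* Translate an MSO sentence into an automaton $A$. The teeth leading from $q$ to $q'$ are recognized by a tree automaton $B_{q,q'}$, obtained as follows. Keep the transitions of $A$ with $s$-component $\bot$. Add a new initial state that copies the transitions of $q$ with $s$-component $q'$, replacing that component by $\bot$. By (Cut), the transitions $(q,B_{q,q'},q')$ with the condition $\Omega$ accept the same combs as $A$. Guessing a pair $(L,H)$ and a point after which $L$ is avoided turns $\Omega$ into a Büchi condition.

Conversely, given a tree sequence automaton with final states $F$, take the disjoint union of its states and those of its tree automata. Keep the transitions and pairs of the tree automata, and add the pair $(\emptyset,F)$. For each $(q,B,q')$, copy the initial transitions of $B$, with source $q$ and $s$-component $q'$. Starting from the original initial state, this automaton accepts the same combs, and it is built in polynomial time. Lemmas 2.7, 2.3 and 3.1 translate it into MSO, and Lemma 3.4 decides its emptiness over UULSs. ∎

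It matters that Lemma 3.4 looks for cycles of pairs $(q,S)$. Take a tree sequence automaton with a single, final state and two loops, one accepting the teeth of even height and the other those of odd height. It accepts every UULS, but it must use both loops. The criterion preceding Lemma 3.8 of Franceschet and Montanari (2004) considers only lassos through distinct states, each step carrying one fixed tree automaton. As stated, it misses this example.

## 5 Conclusions and future work

Expressive completeness for both classes of layered structures comes from cutting one run along the spine. Elementary decidability comes from a translation of bounded depth and, for UULSs, from the recurrence $S_{h+1}=f(S_h)$. Lemmas 2.6, 3.1 and 3.4 also reprove the decidability of the MSO theory of UULSs without systolic automata.

We have not optimized the height of the exponential tower in Theorems 3.3 and 3.5. Determining the exact complexity of the two satisfiability problems is a natural next step.
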